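\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CD}{CD}

\begin{document}

\title{Short proofs of the bounds on centroidal bases in graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The centroidal dimension $\CD(G)$ of a graph $G$ is the least number of detectors such that no two vertices rank the detectors by distance in the same way. Foucaud, Klasing and Slater proved that $(1+o(1))\frac{\ln n}{\ln\ln n}\leq\CD(G)\leq n-1$ when $G$ has order $n$ and a vertex of degree at least~2, and determined the connected graphs attaining $n-1$. They also proved that $\CD(G)=\Omega(\sqrt{|E(G)|})$ when boundedly many paths join any two vertices, and that paths and cycles have this order of growth.

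We give short, self-contained proofs of these results. The case analysis behind the square-root bound is replaced by one exchange argument on two shortest paths. The extremal graphs are found by looking at 4-cycles, and the constructions for paths and cycles reduce to a sumset identity, which also improves the constants.
\end{abstract}

\section{Introduction}

Suppose that an intruder occupies an unknown vertex of a graph, and has to be found by detectors placed at some of the vertices. If each detector reports its distance to the intruder, the number of detectors needed is the \emph{metric dimension} of Slater~\cite{S75} and of Harary and Melter~\cite{HM76}. Foucaud, Klasing and Slater~\cite{FKS} proposed a weaker model, in which one only learns the order in which the detectors react: nearer ones react earlier, and equally distant ones react together.

For example, place detectors at $0$, $2$ and $4$ on the path with vertices $0,1,2,3,4$. The five positions of the intruder produce the orders $(0,2,4)$, $(\{0,2\},4)$, $(2,\{0,4\})$, $(\{2,4\},0)$ and $(4,2,0)$, so the intruder is always found.

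A game version of this model was later studied by Bosek, Gordinowicz, Grytczuk, Nisse, Sok\'o\l{} and \'Sleszy\'nska-Nowak~\cite{BGGNSS}. For the related doubly resolving sets, Jannesari~\cite{J21} determined the graphs of order $n$ that require $n-1$ vertices. We know of no later proofs of the results of~\cite{FKS} treated here, so our comparisons are with the original ones. Statement numbers refer to the arXiv version of~\cite{FKS}.

\subsection{Centroidal detection}

Graphs are finite and simple, and vertices in different components are at distance~$\infty$. We write $P_n$ and $C_n$ for the path and the cycle of order $n$. Given a nonempty set $B\subseteq V(G)$ and a vertex $x$, let $r(x)$ be the partition of $B$ according to distance from $x$, with its classes listed from nearest to farthest.

\begin{definition}[\cite{FKS}]
The set $B$ is a \emph{centroidal locating set} of $G$ if $r$ is injective on $V(G)$. A smallest such set is a \emph{centroidal basis}, and its size is the \emph{centroidal dimension} $\CD(G)$.
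\end{definition}

An ordering is determined by its pairwise comparisons, which gives the following.

\begin{observation}\label{obs}
We have $r(u)\neq r(v)$ if and only if, possibly after exchanging $u$ and $v$, there are $a,b\in B$ with $d(u,a)\leq d(u,b)$ and $d(v,b)<d(v,a)$. In particular, a centroidal locating set remains one when vertices are added to it.
\end{observation}

\subsection{Structure of the paper}

Section~\ref{sec:bounds} proves the general bounds on $\CD(G)$ in terms of the order (Theorem~\ref{thm:general}), and Section~\ref{sec:extremal} determines when the upper one is attained (Proposition~\ref{prop:list} and Theorem~\ref{thm:list}).

Section~\ref{sec:paths}, which is independent of these two sections, contains the largest simplification. It proves the bound for graphs with few paths (Theorem~\ref{thm:few}) and its tightness for paths and cycles (Theorem~\ref{thm:pc}).

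The other results of~\cite{FKS}, on small examples, the diameter, related parameters and computational complexity, are not revisited. Citations are given for credit only, and no proof depends on them.

\section{Preliminaries and bounds}\label{sec:bounds}

\subsection{Preliminary results}

A \emph{leaf} is a vertex of degree~1. Distinct vertices $u,v$ are \emph{twins} if $N(u)\setminus\{v\}=N(v)\setminus\{u\}$. Twins have the same degree, and the same distance to every third vertex. We need two easy facts, which also appear in~\cite[Lemmas~3 and~4]{FKS}.

\begin{lemma}\label{lem:basic}
Let $B$ be a nonempty set of vertices of a graph $G$.\\
(a) If $B$ is centroidal locating, it contains every leaf and at least one of any two twins.\\
(b) If the sets $N(x)\cap B$, for $x\notin B$, are pairwise distinct and have size at least~2, then $B$ is centroidal locating.
\end{lemma}
\begin{proof}
(a) A leaf outside $B$ has the same ordering as its neighbour, and two twins outside $B$ have the same ordering as each other.

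(b) The first class of $r(x)$ is $\{x\}$ if $x\in B$ and $N(x)\cap B$ otherwise, so it determines $x$.
\end{proof}

\subsection{Bounds}

The lower bound in~\cite[Theorem~5]{FKS} is derived from the asymptotics of the ordered Bell numbers and Stirling's formula. It suffices to count words, as is done for bounded diameter in~\cite[Proposition~6]{FKS}. This also removes the factor $1+o(1)$.

\begin{theorem}\label{thm:general}
Let $G$ have order $n$. If $G$ has a vertex of degree at least~2, then $\CD(G)\leq n-1$. If $n\geq16$, then
\[
\CD(G)\geq\frac{\ln n}{\ln\ln n}.
\]
\end{theorem}
\begin{proof}
If $u$ has degree at least~2, Lemma~\ref{lem:basic}(b) applies to $V(G)\setminus\{u\}$.

Let $k=\CD(G)$. An ordered partition of $k$ detectors is specified by giving each detector the number of its class, so $n\leq k^k$. If $k\leq\ln n$, this gives $\ln n\leq k\ln\ln n$. If $k>\ln n$, the same inequality holds because $\ln\ln n\geq1$.
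\end{proof}

\section{Tightness of the upper bound}\label{sec:extremal}

For $n\geq3$, let $\mathcal F_n$ consist of $K_n$, the star $K_{1,n-1}$ and, when $n\geq4$, the following four graphs:
\begin{itemize}
\item $K_{2,n-2}$;
\item $S_n$, which is $K_{2,n-2}$ with an edge added inside a part of size two;
\item $T_n$, which is the star $K_{1,n-2}$ with one edge subdivided;
\item $U_n$, which is the star $K_{1,n-1}$ with one edge added.
\end{itemize}
The next two statements are~\cite[Proposition~16 and Theorem~17]{FKS}. The proof of the first is the original one with its cases merged.

\begin{proposition}\label{prop:list}
Every $G\in\mathcal F_n$ has $\CD(G)=n-1$.
\end{proposition}
\begin{proof}
Otherwise, by Theorem~\ref{thm:general} and Observation~\ref{obs}, some set $B=V(G)\setminus\{u,v\}$ of size $n-2$ is centroidal locating. By Lemma~\ref{lem:basic}(a), $u$ and $v$ are not twins and neither is a leaf. Complete graphs and stars have no such pair.

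In the other four graphs, up to exchanging $u$ and $v$, we have $N(u)=\{v,w\}$ for some $w$, and the vertices of $B\setminus\{w\}$ are pairwise twins. (In $K_{2,n-2}$ and $S_n$, the set $\{v,w\}$ is a part of size two. In $T_n$ and $U_n$, the vertex $v$ is the centre of the star.) Hence $r(u)=(\{w\},B\setminus\{w\})=r(w)$, which is impossible.
\end{proof}

\begin{theorem}\label{thm:list}
Every connected graph $G$ of order $n\geq3$ with $\CD(G)=n-1$ lies in $\mathcal F_n$.
\end{theorem}
\begin{proof}
No set $V(G)\setminus\{u,v\}$ with $u\neq v$ is centroidal locating, so Lemma~\ref{lem:basic}(b) yields:
\begin{quote}
$(*)$ If $u$ and $v$ each have at least two neighbours outside $\{u,v\}$, then they are twins. In particular, they lie on a 4-cycle (not necessarily induced).
\end{quote}
Call a vertex \emph{big} if it has degree at least~3. Then $(*)$ applies to any two big vertices, to any two non-adjacent non-leaves, and to opposite vertices of any 4-cycle.

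\medskip\noindent\textbf{Case a: there are at least three big vertices.}
They are pairwise twins, so a non-big vertex adjacent to one of them would be adjacent to all of them, and hence be big. By connectivity all vertices are big, and so pairwise twins. Each vertex has a neighbour, and is therefore adjacent to all other vertices. Thus $G=K_n$.

\medskip\noindent\textbf{Case b: there are at most two big vertices, and there is a 4-cycle.}
If the cycle has no big vertex, then $G=K_{2,2}$. Otherwise, let $u$ be a big vertex on it. The opposite vertex $v$ is a twin of $u$, so it is the other big vertex. Any further vertex adjacent to $u$ or $v$ is adjacent to both, and hence to nothing else. By connectivity, $G$ is $K_{2,n-2}$ or $S_n$.

\medskip\noindent\textbf{Case c: there is no 4-cycle.}
Now no pair satisfies the hypothesis of $(*)$. So at most one vertex is big, and the non-leaves form a clique, necessarily of size 1, 2 or~3. Every leaf is attached to this clique. Size~1 gives a star, size~2 gives $T_n$, and size~3 gives $K_3$ or $U_n$.
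\end{proof}

\section{Graphs with few paths between any two vertices}\label{sec:paths}

An edge of a path is a \emph{middle edge} if deleting it leaves two paths whose lengths differ by at most one. A path of odd length has one middle edge, and a path of positive even length has two. We say that $B$ \emph{covers} an edge of $G$ if it is a middle edge of some path, not necessarily a shortest one, whose two ends are in $B$.

Charging each edge to the middle of such a path is the idea of~\cite[Lemma~18 and Theorem~19]{FKS}. There the edges are divided into three types, and shortest paths that meet are rerouted. Neither step is needed, because the two shortest paths suggested by Observation~\ref{obs} never meet. This is an instance of a familiar fact about Voronoi regions in graphs (see Mehlhorn~\cite{M88} and Erwig~\cite{E00}), and it follows from the standard exchange of tails.

\begin{lemma}\label{lem:middle}
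A centroidal locating set covers every edge.
\end{lemma}
\begin{proof}
Let $B$ be such a set and let $uv$ be an edge. By Observation~\ref{obs}, we may assume that some $a,b\in B$ satisfy
\begin{equation}\label{eq:sep}
d(u,a)\leq d(u,b)\qquad\text{and}\qquad d(v,b)<d(v,a).
\end{equation}
Then $d(v,b)$ is finite, and
\[
d(u,a)\leq d(u,b)\leq d(v,b)+1\leq d(v,a)\leq d(u,a)+1.
\]
So a shortest path $P$ from $u$ to $a$ and a shortest path $Q$ from $v$ to $b$ exist, and their lengths differ by at most one. If they shared a vertex $z$, we would have
\[
d(u,b)+d(v,a)\leq d(u,z)+d(z,b)+d(v,z)+d(z,a)=d(u,a)+d(v,b),
\]
contrary to~\eqref{eq:sep}. Hence $P$, $uv$ and $Q$ form a path from $a$ to $b$ with $uv$ as a middle edge.
\end{proof}

Let $k_{odd}(a,b)$ and $k_{ev}(a,b)$ count the paths of odd and of even length between $a$ and $b$.

\begin{theorem}\label{thm:few}
Let $G$ have $m$ edges, and let $k\geq1$ satisfy $2k_{ev}(a,b)+k_{odd}(a,b)\leq k$ for all distinct vertices $a,b$. Then $\CD(G)>\sqrt{2m/k}$. In particular, a tree of order $n$ has centroidal dimension greater than $\sqrt{n-1}$.
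\end{theorem}
\begin{proof}
The paths between two given vertices have at most $k$ middle edges in total. By Lemma~\ref{lem:middle}, $m\leq k\binom{\CD(G)}{2}<\frac k2\,\CD(G)^2$. For a tree, take $m=n-1$ and $k=2$.
\end{proof}

On paths and cycles, Lemma~\ref{lem:middle} has a converse. We view these graphs as a segment and a circle made of edges of unit length. The middle edges of a subpath are then the closed edges that contain its midpoint. That midpoints govern distance rankings on a line is the principle of Coombs' unfolding model~\cite{C50}.

\begin{lemma}\label{lem:converse}
In a path or a cycle, every set $B$ of at least three vertices that covers all edges is centroidal locating.
\end{lemma}
\begin{proof}
Let $x\neq y$ be vertices. A shortest path from $x$ to $y$ contains an edge, and hence the midpoint $z$ of a path between distinct $a,b\in B$. The points equidistant from $a$ and $b$ are $z$ and, on the circle, its antipode. Removing them leaves two sides, one nearer to $a$ and the other nearer to $b$.

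Shortest paths between points of one side stay in that side, so $x$ and $y$ are not in the same side. Thus $r(x)\neq r(y)$, unless both $x$ and $y$ were removed. In that case they are antipodal, so $r(y)$ is the reverse of $r(x)$. No three vertices of a cycle are equidistant from $x$, so $r(x)$ has at least two classes and differs from its reverse.
\end{proof}

As in~\cite{FKS}, our construction combines a sparse progression with one or two dense blocks. This is also the shape of the classical additive bases studied by Rohrbach~\cite{R37}, and Lemma~\ref{lem:converse} lets us verify it by addition alone.

\begin{lemma}\label{lem:construction}
Let $n=4M+1+e$ with $M\geq1$ and $0\leq e\leq3$. Let $1\leq s\leq M$ and $t=\left\lceil\frac{M-1}{s}\right\rceil+1$.\\
(a) Both $\CD(P_n)$ and $\CD(C_n)$ are at most $2s+t+e$.\\
(b) If $n$ is even and $s\geq2$, then $\CD(C_n)\leq s+t$.
\end{lemma}
\begin{proof}
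Number the vertices $0,\ldots,n-1$ in order. Let $I=\{0,\ldots,s-1\}$ and $I'=\{M-s+1,\ldots,M\}$. Let $J$ consist of $M-1$ and the multiples of $s$ in $\{0,\ldots,M-1\}$. Then $|J|=t$, and since consecutive elements of $J$ differ by at most $s$,
\[
I+J=\{0,\ldots,M+s-2\},\qquad I'+J=\{M-s+1,\ldots,2M-1\}.
\]
The vertices $4i$ and $4j+2$ have midpoint $2(i+j)+1$, so they cover the two edges between $2(i+j)$ and $2(i+j)+2$.

(a) The vertices $4i$ with $i\in I\cup I'$ and $4j+2$ with $j\in J$ therefore cover all edges between $0$ and $4M$. They include $0$, $2$ and $4M$. Add the $e$ vertices after $4M$. Each remaining edge of $P_n$ or $C_n$ now has both ends in the set, so it is covered, and Lemma~\ref{lem:converse} applies.

(b) The vertices $4i$ with $i\in I$ and $4j+2$ with $j\in J$ include $0,2,4$, and they cover all edges between $0$ and $2M+2\geq n/2$. The two paths joining a pair of vertices have antipodal midpoints, so the other half of the cycle is covered as well. Again Lemma~\ref{lem:converse} applies.
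\end{proof}

For every $n\geq3$, the bound $\sqrt{2n}+7$ below is smaller than the bounds $\frac72\sqrt{2n}+1$ for cycles and $6\sqrt{n-1}+3$ for paths in~\cite[Theorem~20]{FKS}.

\begin{theorem}\label{thm:pc}
Let $n\geq3$.\\
(1) We have $\sqrt{n/2}<\CD(C_n)<\sqrt{2n}+7$, and $\CD(C_n)>\sqrt{2n/3}$ for odd $n$. If $n=2\ell^2$ with an integer $\ell\geq3$, then $\CD(C_n)\leq2\ell-2=\sqrt{2n}-2$.\\
(2) We have $\sqrt{n-1}<\CD(P_n)<\sqrt{2n}+7$. If $n=4\ell^2+1$ with an integer $\ell\geq3$, then $\CD(P_n)\leq3\ell\leq2\sqrt{n-1}-3$.
\end{theorem}
\begin{proof}
\textbf{Lower bounds.} Two vertices of $C_n$ are joined by two paths, which have different parities when $n$ is odd. Apply Theorem~\ref{thm:few} with $k=4$ for cycles, $k=3$ for odd cycles and $k=2$ for paths.

\medskip\noindent\textbf{General upper bound.} This is trivial for $n\leq4$. Otherwise, take $s=\lceil\sqrt{M/2}\,\rceil$ in Lemma~\ref{lem:construction}(a). Both $2s$ and $t$ are less than $\sqrt{2M}+2$, so $2s+t+e<\sqrt{8M}+7<\sqrt{2n}+7$.

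\medskip\noindent\textbf{Special orders.} In both cases take $s=\ell-1$. If $n=4\ell^2+1$, then $M=\ell^2$, $e=0$ and $t=\ell+2$, so Lemma~\ref{lem:construction}(a) gives $3\ell$.

If $n=2\ell^2$ with $\ell\geq4$, then $s\leq M<\ell^2/2\leq(\ell-1)(\ell-2)+2$. Hence $t\leq\ell-1$, and Lemma~\ref{lem:construction}(b) gives $2\ell-2$. For $\ell=3$, the set $\{0,2,6,10\}$ in $C_{18}$ has the midpoints $1,3,4,5,6,8$ and their antipodes. These meet every edge, so Lemma~\ref{lem:converse} gives $\CD(C_{18})\leq4$.
\end{proof}

In~\cite[Theorem~20]{FKS}, the bounds $\sqrt{2n}-2$ and $2\sqrt{n-1}-3$ are stated without the condition $\ell\geq3$. The constructions given there require it, and the bounds are false in the three remaining cases. For $C_8$ and $P_5$ they contradict the lower bounds.

For $P_{17}$ the stated bound is~5. By Lemma~\ref{lem:middle}, the two end edges force detectors at $0$, $16$, one of $1,2$, and one of $14,15$. The midpoints of these four detectors lie in $[0,1]\cup[7,9]\cup[15,16]$. The edge $\{2,3\}$ thus requires a further detector at a position at most~6, and the edge $\{13,14\}$ requires one at a position at least~10. Hence $\CD(P_{17})\geq6$.

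\end{document}
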